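# Superposed nonlinear waves in driven multicomponent Bose–Einstein condensates: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $N$-component coherently coupled Gross–Pitaevskii (CCGP) systems, autonomous or non-autonomous, in which a linear drive lets arbitrary solutions of $m$ scalar nonlinear Schrödinger (NLS) equations be superposed to any accuracy. This is possible if and only if the sum of the cross couplings vanishes for some $m$ orthonormal polarizations. The condition is necessary for every unitary linear drive, and spatially uniform drives suffice. For the two-component system with incoherent coupling $\alpha_1$ and coherent coupling $\alpha_2$, it reads $|\alpha_2|\ge|\alpha_1|$. The known case $\alpha_2=\alpha_1$ lies on the boundary of this region. For a drive of period $\varepsilon$, the error is $O(\varepsilon^{1/2})$ uniformly over all states of bounded mass, and this exponent is optimal. For solitons, breathers and rogue waves it is $O(\varepsilon)$, and $O(\varepsilon^2)$ at the ends of the periods.

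## 1. Introduction

Solitons, breathers and rogue waves are the basic coherent structures of the NLS equation, and multicomponent Bose–Einstein condensates (BECs) offer a way to combine them. Park and Shin [1] noticed that one coherently coupled pair of NLS equations splits into two independent equations under a linear change of variables. Babu Mareeswaran and Kanna [2] used this splitting to superpose nonlinear waves in BECs and extended it to time-dependent interactions. Further solutions of the same system appear in [3,4]. These superpositions require the coherent and incoherent couplings to be equal.

Interactions can also be changed by driving the internal states. Rabi dressing does so in theory [5] and in experiment [6]. Goldman and coworkers [7] derived the effective nonlinearities of particular two-mode pulse sequences. Following Cazenave and Scialom [8], Antonelli and Weishäupl [9] proved convergence to an averaged two-component system under a strong constant Rabi field, for localized data in the energy space and without a rate. In finite-dimensional quantum control, convex combinations and group averages of rotated Hamiltonians are standard tools [10,11], and Ref. [12] decides when a qudit interaction can be cancelled completely. We borrow these tools. Our problem is to remove the mutual interactions of a nonlinear field while keeping its self-interactions, and to decide when no drive can do so.

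In this paper we solve that problem for any number of components and any Hermitian contact interaction. The superposition principle of [1,2] thereby extends from fine-tuned couplings to a set of couplings with nonempty interior, and we prove that this set is maximal. We also obtain error bounds that cover rough data and nonzero backgrounds, and a lower bound on the lifetime of superposed solitons.

Section 2 defines the model. Section 3 proves the criterion and the error bounds in the autonomous case and evaluates the criterion for two-component and spin-1 condensates. Section 4 treats time-dependent interactions and traps and gives an explicit drive for the system of [2]. Section 5 concludes.

## 2. The Model

The system of Ref. [2] is

$$i\partial_t\psi_1=(-\partial_x^2+U_1)\psi_1-\alpha_1(|\psi_1|^2+2|\psi_2|^2)\psi_1-\alpha_2\psi_2^2\bar\psi_1, \tag{1}$$

together with the equation obtained by exchanging $\psi_1,U_1$ with $\psi_2,U_2$. It is a special case of

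$$i\partial_t\psi=H(t)\psi-F_G(\psi),\qquad F_G(\psi)_a=\sum_{b,c,d}G_{ab,cd}\,\bar\psi_b\psi_c\psi_d, \tag{2}$$

where $x\in\mathbb R$, $\psi\in\mathbb C^N$ and $G_{ab,cd}=G_{ba,cd}=\overline{G_{cd,ab}}$. Thus $G$ is a Hermitian operator on symmetric two-tensors. It is determined by the quartic form $h_G(z)=\langle z\otimes z,G\,z\otimes z\rangle$. Inner products are antilinear in the first argument.

The undriven condensate has $H=-\partial_x^2+U$ with a common trap $U$. A *drive* replaces its linear evolution by any strongly continuous unitary propagator $S(t,s)$ on $L^2(\mathbb R;\mathbb C^N)$. This covers space-dependent Rabi fields, lattices, spin-orbit coupling and dispersion management. A drive is *uniform* if $H=-\partial_x^2+U+R(t)$ with a Hermitian matrix $R(t)$. A finite-mass solution is a function in $C([0,T];L^2)\cap L^3([0,T];L^6)$ that satisfies Duhamel's formula.

Fix $2\le m\le N$. A *frame* is an $N\times m$ matrix $E$ with orthonormal columns $E_1,\dots,E_m$. Put

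$$G^E=(E\otimes E)^\dagger G\,(E\otimes E),\qquad \chi_G(E)=2\sum_{j<k}G^E_{jk,jk}. \tag{3}$$

Then $F_{G^E}(z)=E^\dagger F_G(Ez)$, and $\chi_G(E)$ is the sum of the cross-phase modulation coefficients between the $m$ polarizations. We write $\mathcal C_m(G)$ for the convex hull of all the tensors $G^E$. It is compact.

The waves to be superposed solve

$$i\partial_tu_j=(-\partial_x^2+U)u_j-\gamma_j(t)|u_j|^2u_j,\qquad j=1,\dots,m. \tag{4}$$

Their interaction tensor $D_\gamma$ has the quartic form $\sum_j\gamma_j|z_j|^4$.

**Definition.** Bounded measurable real couplings $\gamma_j(t)$ are *attainable* on $[0,T]$ if there are drives $S_n$ and measurable frames $E^{(n)}(x,t)$ with the following property. For every finite-mass solution $u$ of (4), the driven systems have solutions $\psi^{(n)}$ such that

$$\sup_{t\le T}\|\psi^{(n)}-E^{(n)}u\|_{L^2}+\|\psi^{(n)}-E^{(n)}u\|_{L^4(\mathbb R\times[0,T])}\to0. \tag{5}$$

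The condensate *admits $m$-wave superposition* if some couplings are attainable. The superposition is *exact* if one drive and one frame field make (5) vanish for every $u$.

The drives and frames must not depend on the waves. Orthonormality means that the total density is $\sum_j|u_j|^2$ at each point, so the waves are not decoupled by moving them apart. The result of [1,2] is exact superposition for $\alpha_1=\alpha_2$, with $\psi_{1,2}=(u_1\pm u_2)/\sqrt2$ and $\gamma_j=2\alpha_1$.

## 3. Autonomous CCGP system

In this section $U=0$. Our main result is the following.

**Theorem 1.** *For constant $G$ the following are equivalent.*

*(a) The condensate admits $m$-wave superposition.*

*(b) $\chi_G(E)=0$ for some frame $E$.*

*(c) Some equal constant couplings are attainable with smooth, time-periodic, uniform drives.*

*Prescribed constants $\gamma_j$ are attainable if and only if $D_\gamma\in\mathcal C_m(G)$. For $m=N$ this forces $\sum_j\gamma_j=\operatorname{tr}G$. Exact superposition requires $G^E=D_\gamma$ for some $E$ and $\gamma$.*

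The proof occupies Secs. 3.2–3.4. For use in Sec. 4, we allow $G$ to be a Lipschitz function of time in Sec. 3.2 and in the upper bounds of Theorem 2(i) and (ii).

### 3.1 Review of nonlinear waves in the NLS system

**(i) Waves of finite mass.** Consider $iq_t+q_{xx}+F_{G(t)}(q)=0$ with bounded measurable $G(t)$. We have

$$\|F_G(q)-F_G(q')\|_2\le C(\|q\|_\infty^2+\|q'\|_\infty^2)\|q-q'\|_2. \tag{6}$$

The standard contraction argument in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ [13] therefore applies. Every $L^2$ datum gives a global solution, mass is conserved, and $H^1$ regularity persists. On each unit time interval $J$,

$$\int_J\|q\|_\infty^4\,dt\le C, \tag{7}$$

where $C$ depends only on bounds for the mass and for $G$.

**(ii) Breathers and rogue waves.** Let $\mathcal B^k$ be the space of functions $\int e^{ix\xi}d\mu(\xi)$ with finite norm $\int(1+|\xi|)^kd|\mu|$. It is a Banach algebra contained in $L^\infty$, and $e^{it\partial_x^2}$ acts on it as a strongly continuous group of isometries.

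The space $\mathcal B^4$ contains the constants, $H^5$ and all smooth periodic functions. Hence bright multisolitons, the Peregrine rogue wave, and the Ma and Akhmediev breathers all belong to $C([0,T];\mathcal B^4)$. This covers every wave used in [2].

**(iii) Soliton content.** For $\gamma=2$, $\operatorname{Im}\zeta>0$ and $\kappa=-i\zeta$, the inverse transmission coefficient

$$a(\zeta;u)=\det\big(1-(\kappa-\partial_x)^{-1}u\,(\kappa+\partial_x)^{-1}\bar u\big)$$

is holomorphic in $\zeta$ and conserved by the NLS flow [14,15]. Its zeros $\zeta_k$ are the soliton eigenvalues, which fix the amplitudes and velocities. The trace formula [15] gives $\|u\|_2^2\ge4\sum_k\operatorname{Im}\zeta_k$. Equality holds for a pure multisoliton, for which $a=\prod_k(\zeta-\zeta_k)/(\zeta-\bar\zeta_k)$.

The operators $(\kappa\mp\partial_x)^{-1}u$ have Hilbert–Schmidt norm $\|u\|_2/\sqrt{2\operatorname{Im}\zeta}$. The Fredholm determinant is Lipschitz on bounded sets of trace-class operators [16]. Hence $a$ is Lipschitz in $u$ on bounded subsets of $L^2$, locally uniformly in $\zeta$.

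### 3.2 An obstruction valid for every drive

The idea is that the overlap of two solutions changes only through the interaction. Let $\phi,\psi$ solve (2) with the same drive. The derivative of $S(0,t)\psi(t)$ is $iS(0,t)F_G(\psi)\in L^1_tL^2_x$, and likewise for $\phi$. Unitarity gives

$$\langle\phi,\psi\rangle_{L^2}\Big|_0^t=i\int_0^t\!\!\int\Lambda_G(\phi,\psi)\,dx\,ds, \tag{8}$$

where

$$\Lambda_G(\phi,\psi)=\langle\phi\otimes\psi,G\,\psi\otimes\psi\rangle-\langle\phi\otimes\phi,G\,\phi\otimes\psi\rangle .$$

Suppose that $\gamma(t)$ is attainable. The tensor fields $G^{E^{(n)}}$ are bounded, so a subsequence converges weak-$*$ in $L^\infty(\mathbb R\times[0,T])$ to a field $G^\infty$. Put $Z=G^\infty-D_\gamma$.

Take two solutions $v,u$ of (4) and apply (8) to their approximants. The frames preserve inner products, and $\Lambda_G(Ev,Eu)=\Lambda_{G^E}(v,u)$. By (5) and Hölder's inequality we can pass to the limit. Subtracting identity (8) for system (4) gives

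$$\int_0^t\!\!\int\Lambda_Z(v,u)\,dx\,ds=0\qquad(0\le t\le T). \tag{9}$$

Since $L^1$ is separable and $Z$ is bounded, almost every $t_0$ is a Lebesgue point of $t\mapsto\int Z(x,t)f(x)dx$ for all $f\in L^1$ at once. Fix such a $t_0$, and prescribe arbitrary $H^1$ data $v_0,u_0$ at that time. The quartic products in (9) are continuous in $t$ with values in $L^1$. Differentiating at $t_0$ gives

$$\int\Lambda_{Z(x,t_0)}(v_0,u_0)\,dx=0.$$

The two terms of $\Lambda$ have degrees one and three in $v_0$, so their integrals vanish separately. In the first, take $u_0=e^{-x^2}z$ and $v_0=f(x)z$, with $f$ a test function and $z$ in a countable dense subset of $\mathbb C^m$. We find $h_{Z(x,t_0)}=0$ for almost every $x$. Therefore

$$G^\infty(x,t)=D_{\gamma(t)}\quad\text{almost everywhere.} \tag{10}$$

For a real linear functional $L$ on tensors, the inequality $L(G^{E^{(n)}})\le\max_EL(G(t)^E)$ survives the weak-$*$ limit. Using a countable dense set of functionals, we obtain

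$$D_{\gamma(t)}\in\mathcal C_m(G(t))\quad\text{for almost every }t. \tag{11}$$

The sum of the cross couplings is linear in the tensor and vanishes on $D_\gamma$. By (11), $\min\chi_G\le0\le\max\chi_G$. The set of frames is connected, so $\chi_G$ has a zero. This proves (a)$\Rightarrow$(b).

For $m=N$, all the $G^E$ have the same trace, so (11) gives $\sum_j\gamma_j=\operatorname{tr}G$. For exact superposition the sequence of frames is constant, and (10) reads $G^{E(x,t)}=D_{\gamma(t)}$.

### 3.3 Construction of the drive

Let $\chi_G(E)=0$. Consider the finite group of $m\times m$ matrices $g$ with one nonzero entry in each row and column, that entry being a cube root of unity. We average $G^{Eg}$ over this group, as in [11].

The phase average removes every entry $G^E_{ab,cd}$ whose unordered pairs $\{a,b\}$ and $\{c,d\}$ differ, because each phase occurs with an exponent between $-2$ and $2$. The permutation average replaces each cross coupling by the mean cross coupling, which is zero. Hence

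$$D_\gamma\in\mathcal C_m(G)\quad\text{for}\quad\gamma_1=\dots=\gamma_m=\frac1m\sum_kh_G(E_k). \tag{12}$$

Now let $D=\sum_\nu p_\nu G^{E^\nu}$ be any element of $\mathcal C_m(G)$, written as a finite convex combination. Identify $\mathbb C^m$ with the first $m$ coordinates of $\mathbb C^N$. Complete each $E^\nu$ to a unitary matrix $W_\nu$, and let $P=\operatorname{diag}(1_m,-1_{N-m})$. For $z\in\mathbb C^m$,

$$\tfrac12\big[F_{G^{W_\nu}}(z)+F_{G^{W_\nu P}}(z)\big]=\tfrac12(1+P)W_\nu^\dagger F_G(E^\nu z)=F_{G^{E^\nu}}(z).$$

Divide time into cells $I=[k\varepsilon,(k+1)\varepsilon]$ with midpoints $t_I$. Define a unitary path $W(t)$ on each cell as follows.

1. On the first half of the cell, let $W$ take each of the values $W_\nu$ and $W_\nu P$ for a time $p_\nu\varepsilon/4$.
2. Change $W$ on a set of length at most $\varepsilon^3$ so that it is smooth, equals the identity near the left end, and is constant near $t_I$. This is possible because $\mathrm U(N)$ is connected.
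3. Reflect the path about $t_I$.

Then

$$\int_IF_{G^{W(t)}}(z)\,dt=\varepsilon F_D(z)+O(\varepsilon^3|z|^3),\qquad z\in\mathbb C^m. \tag{13}$$

Use the uniform drive $R=i\dot WW^\dagger$. The substitution $\psi=Wq$ turns (2) exactly into

$$iq_t+q_{xx}+F_{G^{W(t)}}(q)=0. \tag{14}$$

### 3.4 Dynamics of superposed nonlinear waves

For a family of unitary paths $W$ depending on $\varepsilon$, put

$$K(t)(z)=F_{G^{W(t)}}(z)-F_{D_\gamma}(z),\qquad z\in\mathbb C^m.$$

We identify this cubic map with its array of coefficients. We use two conditions, each required uniformly over the cells.

**(A)** $\int_IK\,dt=O(\varepsilon^2)$.

**(B)** $\int_IK\,dt=O(\varepsilon^3)$, $\gamma$ is Lipschitz, and $W(t_I+s)-W(t_I-s)=O(\varepsilon)$ for $|s|\le\varepsilon/2$.

The drive of Sec. 3.3 with $D=D_\gamma$ satisfies both. Since $K$ is bounded, (A) implies

$$\Big|\int_JK\,dt\Big|\le C\varepsilon\quad\text{for every interval }J\subset[0,T]. \tag{15}$$

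**Theorem 2.** *Let $u$ solve (4), and let $\psi$ solve the driven system with $\psi(0)=W(0)u(0)$.*

*(i) Under (A), if $\|u(0)\|_2\le M$, then*

$$\sup_{t\le T}\|\psi-Wu\|_2\le C_{M,T}\,\varepsilon^{1/2}.$$

*If $G,\gamma$ are constant and $W$ is a fixed smooth 1-periodic function of $t/\varepsilon$, the exponent cannot be increased unless $K\equiv0$.*

*(ii) Under (B), if $u\in C([0,T];\mathcal B^4)$ and $\varepsilon$ is small, then $\psi$ exists in $C([0,T];\mathcal B^0)$ and $\|\psi-Wu\|_\infty\le C\varepsilon$. At the times $t\in\varepsilon\mathbb Z$ the bound is $C\varepsilon^2$.*

*(iii) Let $G$ be constant, $m=N$ and $\gamma_j=2$, and let $W$ be $\varepsilon$-periodic and satisfy (A). Let each $u_j$ be a pure multisoliton with simple eigenvalues $\zeta_{jk}$. There are $c,C>0$ such that, whenever $\delta=\varepsilon^{1/2}(1+t)\le c$, the component $(W^\dagger\psi)_j$ has eigenvalues $\zeta_{jk}(t)$ with*

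$$|\zeta_{jk}(t)-\zeta_{jk}|\le C\delta,\qquad 0\le\|\psi\|_2^2-4\sum_{j,k}\operatorname{Im}\zeta_{jk}(t)\le C\delta .$$

By (iii), the solitons keep their amplitudes and velocities, and carry almost all the mass, for $t\ll\varepsilon^{-1/2}$. When $\operatorname{tr}G>0$, the normalization $\gamma_j=2$ is obtained by rescaling $\psi$.

The uniformity in (i) rests on the following estimate, which loses no derivatives.

**Lemma.** *Let $f(t)$ have compact support, with $|f|\le1$ and $|\int_Jf|\le\varepsilon$ for every interval $J$. Let $w_j=e^{it\partial_x^2}\varphi_j$ with $\varphi_j\in L^2$. Then*

$$\Big|\iint f\,w_1\bar w_2w_3\bar w_4\,dx\,dt\Big|\le C\varepsilon^{1/2}\prod_{j=1}^4\|\varphi_j\|_2 .$$

*Proof.* By density and the Strichartz estimate, we may take Schwartz data of norm one. For a multiplier $\sigma(p,r)$ define

$$Q[\sigma](t)=\frac1{2\pi}\iiint\sigma\,e^{2itpr}\,\hat\varphi_1(\xi+p)\,\overline{\hat\varphi_2(\xi+p+r)}\,\hat\varphi_3(\xi+r)\,\overline{\hat\varphi_4(\xi)}\,d\xi\,dp\,dr .$$

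Then $Q[1]=\int w_1\bar w_2w_3\bar w_4\,dx$. Plancherel's theorem in $x$ and $t$ gives the Ozawa–Tsutsumi identity [17]

$$\big\||\partial_x|^{1/2}(w_j\bar w_k)\big\|_{L^2_{x,t}}^2=\tfrac12 .$$

The variable $r$ is the frequency of $w_3\bar w_4$. If $|b(r)|\le c|r|$, the Cauchy–Schwarz inequality therefore gives $\|Q[b(r)]\|_{L^1_t}\le c/2$. An extra factor $e^{ipy}$ only translates $\varphi_1$ and $\varphi_4$. Hence, for $n(p)=\int e^{ipy}d\mu(y)$ with $\mu$ a finite measure,

$$\|Q[b(r)n(p)]\|_{L^1_t}\le c\,\|\mu\|/2. \tag{16}$$

The same bound holds with $p$ and $r$ exchanged.

Let $L=\varepsilon^{-1/2}$. Let $\rho$ be a smooth cutoff equal to one on $[-1,1]$, and write $\rho_L=\rho(\cdot/L)$. Split

$$1=[1-\rho_L(r)]+\rho_L(r)[1-\rho_L(p)]+\rho_L(r)\rho_L(p),$$

and correspondingly $Q[1]=Q_1+Q_2+Q_3$. Since $|1-\rho_L(r)|\le C|r|/L$, estimate (16) gives $\|Q_1\|_1+\|Q_2\|_1\le C/L$.

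The derivative $\dot Q_3$ has the multiplier $2i\,r\rho_L(r)\,p\rho_L(p)$. The function $p\rho_L(p)$ is the Fourier transform of a measure of norm $CL$, so $\|\dot Q_3\|_1\le CL$. Also $|Q_3|\le C\|w_1\|_\infty\|w_2\|_\infty\to0$ as $|t|\to\infty$. Integration by parts gives $|\int fQ_3|\le C\varepsilon L$. The total is $C(L^{-1}+\varepsilon L)=2C\varepsilon^{1/2}$. ∎

We now prove the three parts of Theorem 2.

**Case (i) Arbitrary waves of finite mass**

By (14),

$$q(t)-u(t)=i\int_0^te^{i(t-s)\partial_x^2}\big[F_{G^W}(q)-F_{G^W}(u)+K(s)(u)\big]ds. \tag{17}$$

Write

$$u(s)=e^{is\partial_x^2}\Big[u(0)+\int_0^s\varphi(s')\,ds'\Big],\qquad\varphi(s')=ie^{-is'\partial_x^2}F_{D_\gamma}(u(s')).$$

By (6) and (7), $\int_0^T\|\varphi\|_2\le C_{M,T}$.

Insert this representation into the three factors of $K(s)(u)$ and test against an $L^2$ function. We obtain integrals, over at most three times $s'_i$, of the expression in the Lemma. In each, $f$ is an entry of $K$ restricted to $[\max s'_i,t]$, or to $[0,t]$ if there is no $s_i'$. By (15), a fixed multiple of $f$ satisfies the hypotheses. The contribution of $K$ to (17) is thus at most $C_{M,T}\varepsilon^{1/2}$ in $L^2$. Gronwall's inequality, with (6) and (7), proves the upper bound.

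Moreover,

$$\|q-u\|_{L^4_{x,t}}^4\le\sup_t\|q-u\|_2^2\int_0^T\|q-u\|_\infty^2\,dt\to0 .$$

So (5) holds, with the first $m$ columns of $W$ as the frame. Together with (11) and (12), **this completes the proof of Theorem 1.**

For optimality take $u(0)=\varepsilon^{-1/4}\varphi(x/\sqrt\varepsilon)$ with $\varphi$ a Schwartz function. Its mass is independent of $\varepsilon$. Rescale $x$ by $\sqrt\varepsilon$, $t$ by $\varepsilon$, and the fields by $\varepsilon^{-1/2}$. Both equations become independent of $\varepsilon$, with the small datum $\varepsilon^{1/4}\varphi$. Picard iteration shows that their solutions differ, at rescaled time $s\le1$, by

$$i\varepsilon^{3/4}\int_0^se^{i(s-s')\partial_x^2}K(\varepsilon s')\big(e^{is'\partial_x^2}\varphi\big)ds'+O_{L^2}(\varepsilon^{5/4}).$$

The integral is independent of $\varepsilon$. If it vanishes for all $s$ and $\varphi$, differentiation gives $K\equiv0$. Otherwise, undoing the scaling multiplies the $L^2$ norm by $\varepsilon^{-1/4}$ and gives an error of at least $c\varepsilon^{1/2}$.

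**Case (ii) Solitons, breathers and rogue waves**

Let $K_1(t)=\int_0^tK$ and $\mathcal S=i\partial_t+\partial_x^2$. By (B), $K_1=O(\varepsilon)$ everywhere and $K_1=O(\varepsilon^2)$ at the ends of the cells. Put

$$\tilde q=u+iK_1(t)(u).$$

In the residual $\mathcal S\tilde q+F_{G^W}(\tilde q)$, the terms of order one are $-F_{D_\gamma}(u)-K(u)+F_{G^W}(u)=0$. Up to $O(\varepsilon^2)$ in $\mathcal B^0$, each component of the residual is a finite sum of terms $c(t)w(x,t)$ of two kinds:

- $c$ is an entry of $K_1$, and $w$ is a constant multiple of $\mathcal S(\bar u_ju_ku_l)$.
- $c$ is an entry of $G^W$ times an entry of $K_1$ or $\bar K_1$, and $w$ is a quintic monomial in $u,\bar u$.

By (4), the assumption on $u$, and the Lipschitz bound on $\gamma$, both $w$ and $\mathcal Sw$ are bounded in $\mathcal B^0$.

We now use the cancellation familiar from symmetric splitting schemes. The arrays $G^W$ and $K$ are even about $t_I$ up to $O(\varepsilon)$. Integrating $K$ inward from both ends of the cell gives

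$$K_1(t_I+s)+K_1(t_I-s)=O(\varepsilon^2).$$

So each $c$ is $O(\varepsilon)$ and is odd about $t_I$ up to $O(\varepsilon^2)$. Thus $\int_Ic=O(\varepsilon^3)$, and $c_1(t)=\int_0^tc=O(\varepsilon^2)$. Integration by parts yields

$$\int_0^te^{i(t-s)\partial_x^2}c\,w\,ds=c_1(t)w(t)+i\int_0^tc_1(s)\,e^{i(t-s)\partial_x^2}\mathcal Sw\,ds=O(\varepsilon^2).$$

Equation (14) is locally well posed in the algebra $\mathcal B^0$, and $q(0)=\tilde q(0)$. As long as $\|q-\tilde q\|_{\mathcal B^0}\le1$, we have

$$\|q-\tilde q\|_{\mathcal B^0}(t)\le C\varepsilon^2+C\int_0^t\|q-\tilde q\|_{\mathcal B^0}\,ds .$$

For small $\varepsilon$, Gronwall's inequality and continuation give $q-\tilde q=O(\varepsilon^2)$ on $[0,T]$. The two bounds on $K_1$ now prove (ii).

**Case (iii) Lifetime of superposed solitons**

By periodicity, (15) holds with one constant on every unit time interval. The proof of (i) used only (15) and the mass, which is conserved. On each interval $[n,n+1]$, the field $q$ therefore stays within $C\varepsilon^{1/2}$ of the solution of (4) with datum $q(n)$, and $C$ is independent of $n$.

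Since $a$ is Lipschitz and is conserved by (4), summing over these intervals gives

$$|a(\zeta;q_j(t))-a(\zeta;u_j(0))|\le C\delta$$

near the points $\zeta_{jk}$. These zeros are simple. Rouché's theorem on circles of radius $C'\delta$, with $C'$ large and $\delta$ small, gives the eigenvalues $\zeta_{jk}(t)$. The last assertion follows from the trace formula and the conserved value $\|\psi\|_2^2=4\sum\operatorname{Im}\zeta_{jk}$. ∎

### 3.5 Explicit thresholds

**Case (i) General two-component condensate**

Let $e_1,e_2$ be the standard basis, and use the orthonormal symmetric tensors

$$b_1=\frac{e_1\otimes e_1-e_2\otimes e_2}{\sqrt2},\quad b_2=i\,\frac{e_1\otimes e_1+e_2\otimes e_2}{\sqrt2},\quad b_3=\frac{e_1\otimes e_2+e_2\otimes e_1}{\sqrt2}.$$

Up to phases, every frame has the form $E_1=(\cos\vartheta,e^{i\phi}\sin\vartheta)$, $E_2=(-e^{-i\phi}\sin\vartheta,\cos\vartheta)$. Then

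$$\frac{E_1\otimes E_2+E_2\otimes E_1}{\sqrt2}=\sum_kn_kb_k,\qquad n=(-\sin2\vartheta\cos\phi,\ \sin2\vartheta\sin\phi,\ \cos2\vartheta).$$

Thus $\chi_G=n^T\Gamma n$, where $\Gamma_{jk}=\operatorname{Re}\langle b_j,Gb_k\rangle$ and $n$ is an arbitrary real unit vector. Two waves can be superposed exactly when $\Gamma$ is neither positive definite nor negative definite.

**Case (ii) Mixture without coherent coupling**

For $h_G=g_{11}|z_1|^4+2g_{12}|z_1z_2|^2+g_{22}|z_2|^4$ we find $\Gamma=\operatorname{diag}(g,g,g_{12})$ with $g=(g_{11}+g_{22})/2$. The condition is

$$g_{12}(g_{11}+g_{22})\le0 .$$

It holds whenever the interspecies and intraspecies interactions have opposite signs. The averaged system of [9] decouples only on the boundary $g_{11}+g_{22}=0$.

**Case (iii) The system (1)**

Here $\Gamma=\operatorname{diag}(\alpha_1-\alpha_2,\ \alpha_1+\alpha_2,\ 2\alpha_1)$, so the condition is

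$$|\alpha_2|\ge|\alpha_1|. \tag{18}$$

Exact superposition requires $G^E=D_\gamma$. By Case (ii) with $g_{12}=0$, zero must then be an endpoint of the range of $\chi_G$. This happens only for $\alpha_2=\pm\alpha_1$. The two signs are related by $\psi_2\to i\psi_2$, so the system of [1,2] is the only exact case up to this change.

For $h_G=2\operatorname{Re}(\bar z_1^2z_2^2)$ on $\mathbb C^N$, the same calculation shows that $\chi_G$ takes the values $\pm1$, with $E_k=e_k$ for $k\ge3$. Hence the criterion holds on a nonempty open set of interactions for every $m$ and $N$. For $m=N$, the exactly decoupled tensors depend on at most $N^2$ of the $N^2(N+1)^2/4$ real parameters.

**Case (iv) Spin-1 condensate**

Let $g_0,g_2$ be the couplings in the channels of total spin 0 and 2. In the Cartesian basis,

$$G=g_2+(g_0-g_2)|s\rangle\langle s|,\qquad s=3^{-1/2}\sum_ae_a\otimes e_a .$$

With $Y=E^TE$, the cross couplings are $g_2+\frac23(g_0-g_2)|Y_{jk}|^2$.

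For $m=2$, $|Y_{12}|$ ranges from 0, for a real frame, to 1, for $E_{1,2}=(1,\pm i,0)/\sqrt2$. So $\chi_G$ ranges between $g_2$ and $(g_2+2g_0)/3$.

For $m=3$, $Y$ is symmetric and unitary, and we need the range of $\beta=\sum_{j\ne k}|Y_{jk}|^2$. Changing the phases of the columns of $E$ makes the off-diagonal part $O$ of $Y$ real. The eigenvalues of $O$ sum to zero. If the largest modulus among them is $\lambda$, the trace norm of $O$ is $2\lambda$, and

$$\tfrac32\lambda^2\le\operatorname{tr}O^2=\beta=\operatorname{tr}(OY)\le2\lambda .$$

Hence $\beta\le8/3$. Equality holds for $E=1+(i-1)\Pi$, where $\Pi$ is the orthogonal projection onto $(1,1,1)$. Real frames give $\beta=0$. So $\chi_G$ ranges between $3g_2$ and $(19g_2+8g_0)/9$.

The table collects these results.

| Condensate | Waves | Necessary and sufficient condition |
|---|---|---|
| General two-component | 2 | $\lambda_{\min}(\Gamma)\le0\le\lambda_{\max}(\Gamma)$ |
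| Mixture without coherent coupling | 2 | $g_{12}(g_{11}+g_{22})\le0$ |
| System (1) | 2 | $\lvert\alpha_2\rvert\ge\lvert\alpha_1\rvert$ |
| Spin 1 | 2 | $g_2(g_2+2g_0)\le0$ |
| Spin 1 | 3 | $g_2(19g_2+8g_0)\le0$ |

## 4. Non-autonomous CCGP system

We now let $G(t)$ be Lipschitz and take $U=\frac12\Omega^2(t)x^2$, with $\Omega^2$ continuous and of either sign.

### 4.1 Similarity transformation

Assume that $\ddot\ell+2\Omega^2\ell=0$ has a positive solution on $[0,T]$. Without a trap one takes $\ell=1$. As in [2], we use the lens transformation

$$\psi=\ell^{-1/2}\exp\Big(\frac{i\dot\ell x^2}{4\ell}\Big)\Psi(X,\tau),\qquad X=\frac x\ell,\qquad\tau=\int_0^t\ell^{-2}\,ds. \tag{19}$$

Direct substitution removes the trap and replaces $G,\gamma,R$ by $\ell G,\ell\gamma,\ell^2R$.

The transformation is unitary on $L^2$ and acts identically on all components. It therefore maps drives to drives and frames to frames, and it preserves (5). Conditions (11) and $\chi_G(E)=0$ are unchanged by the positive factor $\ell$.

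### 4.2 Time-dependent nonlinear coefficients

**Theorem 3.** *Under these assumptions, $\gamma(t)$ is attainable if and only if $D_{\gamma(t)}\in\mathcal C_m(G(t))$ for almost every $t$. The condensate admits $m$-wave superposition if and only if $\chi_{G(t)}$ has a zero for every $t\in[0,T]$. Uniform drives suffice. In the variables (19) they can be chosen to satisfy (A), and also (B) if $G$ and $\gamma$ are $C^2$.*

*Proof.* By Sec. 4.1 we may take $U=0$. Necessity was proved in Sec. 3.2 for almost every $t$. The existence of a zero extends to every $t$ because $G$ is continuous and the set of frames is compact.

Assume (11), and take $T/\varepsilon$ to be an integer. For almost every $t$ in a cell $I$, the distance from $D_{\gamma(t)}$ to $\mathcal C_m(G(t_I))$ is $O(\varepsilon)$. By convexity, the mean of $D_\gamma$ over $I$ lies within $O(\varepsilon)$ of some $D_I\in\mathcal C_m(G(t_I))$. Apply the construction of Sec. 3.3 on this cell to $G(t_I)$ and $D_I$. The paths join smoothly, and (13) gives (A). Theorem 2(i) then gives attainability.

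In the $C^2$ case, (11) holds everywhere by continuity, and we choose $D_I=D_{\gamma(t_I)}$. Expand $G$ and $\gamma$ about $t_I$. The linear terms integrate to zero because $W$ is even about $t_I$. This gives (B).

Finally, suppose that $\chi_{G(t)}$ has a zero for every $t$. Set all the $\gamma_j(t)$ equal to

$$\max\Big\{\frac1m\sum_kh_{G(t)}(E_k):\ \chi_{G(t)}(E)=0\Big\}.$$

By compactness this function is bounded and upper semicontinuous, hence measurable. By (12) it satisfies (11). ∎

For $m=N$ these couplings equal $\operatorname{tr}G(t)/N$. The transformed scalar equations have constant coefficients when $\ell\operatorname{tr}G$ is constant. So only the trace of the interaction has to be matched to the trap. The other coefficients may vary freely within the criterion.

### 4.3 Superposed waves under an explicit drive

For system (1), a modulated level splitting is enough. Let $\alpha_2(t)>\alpha_1(t)>0$ be smooth. The case $\alpha_2<-\alpha_1$ follows by $\psi_2\to i\psi_2$. Take $\ell=1/\alpha_1$, so that

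$$X=\alpha_1x,\qquad\tau=\int_0^t\alpha_1^2\,ds,\qquad\Omega^2=\frac{\alpha_1\ddot\alpha_1-2\dot\alpha_1^2}{2\alpha_1^2}.$$

The corresponding constraint is printed in [2] with the opposite sign.

Let $J_0$ be the Bessel function. Define $\eta(t)$, between 0 and the first positive zero of $J_0$, by $J_0(\eta)=\alpha_1/\alpha_2$. Put

$$\theta=\eta(t)\cos\frac{2\pi\tau}\varepsilon,\qquad U_{1,2}=\tfrac12\Omega^2x^2\pm\tfrac14\dot\theta. \tag{20}$$

Removing the phases $e^{\mp i\theta/4}$ from $\psi_{1,2}$ replaces $\alpha_2$ by $\alpha_2e^{\pm i\theta}$. Its mean over the fast variable is $\alpha_2J_0(\eta)=\alpha_1$, by the usual Bessel renormalization of driven systems [18]. We therefore take

$$W=\frac1{\sqrt2}\begin{pmatrix}e^{-i\theta/4}&e^{-i\theta/4}\\ e^{i\theta/4}&-e^{i\theta/4}\end{pmatrix}.$$

In the variables (19), $K$ is linear in $(\alpha_2/\alpha_1)e^{\pm i\theta}-1$. This expression is smooth in the slow time. In the fast time it has mean zero and is even about each cell midpoint. Taylor expansion in the slow time gives (B).

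Let $u_1,u_2$ be any two of the waves listed in Sec. 3.1(ii), solving $iu_\tau+u_{XX}+2|u|^2u=0$. By Theorem 2(ii), system (1) with the potentials (20) has a solution

$$\psi_{1,2}=\sqrt{\frac{\alpha_1}2}\,\exp\Big(-\frac{i\dot\alpha_1x^2}{4\alpha_1}\mp\frac{i\theta}4\Big)\big[u_1(X,\tau)\pm u_2(X,\tau)\big]+O(\varepsilon). \tag{21}$$

The error is uniform on $\mathbb R\times[0,T]$ and is $O(\varepsilon^2)$ when $\tau\in\varepsilon\mathbb Z$.

The fast phase drops out of the leading-order densities. Hence the density patterns of [2], including twin-peak rogue waves, coexisting breathers, and creeping and compressed solitons, occur to accuracy $O(\varepsilon)$ for every smooth $\alpha_2(t)$ with $|\alpha_2|>\alpha_1$.

## 5. Conclusions

A multicomponent condensate can carry $m$ independent NLS waves under a linear drive, in the sense of (5), exactly when its summed cross coupling vanishes in some orthonormal frame. The criterion holds for any number of components and for time-dependent interactions. Space-dependent drives attain no more than uniform ones. For the system of [2], the condition $\alpha_2=\alpha_1$ is replaced by the maximal region $|\alpha_2|\ge|\alpha_1|$, and (20) is an explicit drive for its interior when $\alpha_1>0$.

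In that interior the superposition is asymptotic, and we have shown that it cannot be exact. The general construction uses short, strong pulses, whereas (20) has amplitude $O(1/\varepsilon)$. The constants for breathers and rogue waves depend on the observation time. We do not claim that the stroboscopic order $\varepsilon^2$ or the lifetime $\varepsilon^{-1/2}$ is optimal.
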